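\documentclass[onecolumn,noshowpacs,nofootinbib,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{On the survival probability of heavy quarkonia under multiple scatterings in an expanding QGP at finite $N_c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive two-sided analytic bounds on the survival probability of a heavy quarkonium in an expanding quark-gluon plasma. The binding force and the singlet-octet transitions are kept to all orders and at any $N_c$, in the recoilless Lindblad equation for multiple scattering. We first show that regeneration from the color octet adds less than $0.0265$ to the survival probability of an $S$-wave state at $N_c=3$ in three dimensions. This holds for all potentials, cross sections, expansion histories and times, and an explicit example reaches $0.018$. Then, for a bound state of an arbitrary unscreened potential, we enclose the full survival probability between elementary functions of the integrated width and of one shape parameter. For harmonic binding we give sharp bounds on the large-$N_c$ probability and its closed form under Bjorken expansion. As an application, the estimate of the transport coefficient $\hat q_0$ from $J/\Psi$ suppression in Ref.~\cite{WuMa} is replaced by intervals that rely neither on the large-$N_c$ limit nor on an ansatz for the effect of binding.
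\end{abstract}

\maketitle

\section{Introduction}

A heavy quark pair is created at the very beginning of a nucleus-nucleus collision. Its chance of leaving as a bound state therefore carries information on the quark-gluon plasma (QGP) that it has crossed~\cite{MatsuiSatz}. Besides being weakened by color screening, a quarkonium is broken up by multiple scatterings, which transfer both color and momentum to the pair.

Wu and Ma~\cite{WuMa} calculated this effect in a Bjorken-expanding QGP at large $N_c$. For a Gaussian dipole of frozen transverse size they found the survival probability
\be
P=\left(1+\frac X2\right)^{-2},\qquad X=\frac12\bra r^2\ket\bra p_\perp^2\ket ,\label{eq:WM}
\ee
where $\bra p_\perp^2\ket$ is the momentum broadening of a quark. Beyond the formation time they multiplied such factors over intervals of adjustable length, assuming that the binding force restores the wave function after each interval. The errors of this ansatz and of the large-$N_c$ limit were not controlled.

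Analytic treatments remove these two approximations one at a time. Finite $N_c$ is understood for frozen dipoles~\cite{Fujii,DMW}. Binding can be included through a Schr\"odinger equation with a complex potential~\cite{Kopeliovich}, which for an oscillator reduces to an ordinary differential equation~\cite{Matsui89,Blaschke}. This approach omits regeneration, the return of octet pairs to the singlet channel.

Both effects are contained in the singlet-octet Lindblad equations~\cite{Akamatsu,BESV,BE}, reviewed in Ref.~\cite{Review}. These are solved numerically for a chosen potential and medium~\cite{QTraj,AAK,Delorme}, most recently in three dimensions beyond the dipole approximation~\cite{Beraudo}. Regeneration of the ground state was found to be small in Refs.~\cite{QTraj,AAK}. Ref.~\cite{QTraj} explains this by the small fraction of color and angular-momentum transitions that lead back to a singlet $S$ wave. Such counting does not give a bound, because an octet pair has a new chance at every scattering and the number of scatterings is unlimited. Calculations with other jump operators find regeneration to be important~\cite{Regen,ZhengShi}. We know of no earlier bound on it that holds for all potentials and all times.

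In this paper we prove such a bound, Eq.~(\ref{eq:main}), for the equation solved in Refs.~\cite{QTraj,Beraudo}. We then bound the remaining, direct part of the survival probability. Together, the two steps enclose the solution of the full non-Abelian problem between elementary functions: Eq.~(\ref{eq:two}) for a general potential and Eq.~(\ref{eq:twoHO}) for the Gaussian state of Ref.~\cite{WuMa}.

Sec.~\ref{sec:ms} describes the medium and the evolution equation and contains all the derivations. In Sec.~\ref{sec:RHIC} the results are applied to $J/\Psi$ suppression at RHIC. Sec.~\ref{sec:con} summarizes them and states their limits.

\section{Dissociation and regeneration of heavy quarkonia in an expanding QGP}\label{sec:ms}

\subsection{The expanding medium}

Let $\mathbf r$ be the relative coordinate of the pair. It has $d=2$ components in the transverse dipole picture of Ref.~\cite{WuMa}, and $d=3$ components for a pair at rest in the plasma. The medium enters through the rate at which a quark receives a momentum $\mathbf q$,
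\be
\int_q(\cdots)\equiv n(\tau)\int d^dq\,\frac{d\sigma}{d^dq}(q^2,\tau)\,(\cdots),\qquad \hat q(\tau)=\int_q q^2 ,
\ee
where $n$ is the density of scatterers. In Bjorken's model~\cite{Bjorken} with $c_s^2=1/3$ and $\hat q\propto T^3$, starting at time $\tau_0$,
\be
\hat q(\tau)=\hat q_0\frac{\tau_0}{\tau},\qquad \bra p^2\ket\equiv\int_{\tau_0}^\tau dt\,\hat q(t)=\hat q_0\tau_0\ln\frac{\tau}{\tau_0}.\label{eq:Bj}
\ee
We use this law only in Eq.~(\ref{eq:closed}) and in Sec.~\ref{sec:RHIC}. Elsewhere the scattering rate is arbitrary, provided that it is finite and piecewise continuous in time.

\subsection{The multiple scattering of a heavy quark pair at finite $N_c$}

We assume uncorrelated, recoilless scatterings, so that friction is neglected. Write the color state of the pair as an $N_c\times N_c$ matrix $\mathcal M$. One scattering acts as
\be
L^a_q\mathcal M=e^{i\mathbf q\cdot\mathbf r/2}t^a\mathcal M-e^{-i\mathbf q\cdot\mathbf r/2}\mathcal Mt^a=\frac12C_q[t^a,\mathcal M]+\frac i2S_q\{t^a,\mathcal M\},
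\ee
with $S_q=2\sin(\mathbf q\cdot\mathbf r/2)$ and $C_q=2\cos(\mathbf q\cdot\mathbf r/2)$. The density matrix obeys
\be
\dot\rho=-i[H,\rho]+\frac1{C_F}\int_q\left(L^a_q\rho L_q^{a\dagger}-\frac12\{L_q^{a\dagger}L_q^a,\rho\}\right).
\ee
Let $\rho_s$ be its singlet block and $\rho_o$ its octet block summed over colors. With $f^{abc}f^{abd}=N_c\delta^{cd}$ and $d^{abc}d^{abd}=(N_c^2-4)\delta^{cd}/N_c$ one obtains
\begin{align}
\dot\rho_s&=-i[h_s,\rho_s]-\frac12\{\Gamma,\rho_s\}+\frac1D\cS[\rho_o],\label{eq:s}\\
\dot\rho_o&=-i[h_o,\rho_o]+\cS[\rho_s]+c\,\cS[\rho_o]-\frac12\Big(c+\frac1D\Big)\{\Gamma,\rho_o\}+\cC[\rho_o].\label{eq:o}
\end{align}
Here
\begin{gather}
D=N_c^2-1,\qquad c=\frac{N_c^2-4}{2D},\qquad \Gamma(r,\tau)=\int_qS_q^2,\nonumber\\
\cS[\rho]=\int_qS_q\rho S_q,\qquad \cC[\rho]=\frac{N_c^2}{2D}\int_q\Big(C_q\rho C_q-\frac12\{C_q^2,\rho\}\Big).
\end{gather}
These are the known recoilless equations of Refs.~\cite{Akamatsu,BE}, in the form used in Ref.~\cite{Beraudo}. They preserve positivity and $\Tr\rho_s+\Tr\rho_o=1$.

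The Hamiltonians $h_s$ and $h_o$ may depend on time. We require only that they generate unitary evolution and are invariant under the rotations and reflections $O(d)$. Coulomb, Cornell and screened potentials are all allowed. The dipole equation of Ref.~\cite{WuMa} is Eq.~(\ref{eq:s}) with $h_s=0$ and without the last term.

The dipole approximation is the limit of many soft scatterings at fixed $\hat q$. In this limit
\be
\cS[\rho]=\kappa\,r_i\rho r_i,\qquad \Gamma=\kappa r^2,\qquad \cC=0,\qquad \kappa=\hat q/d,\label{eq:dip}
\ee
and for $d=3$ one recovers the equation of Refs.~\cite{BESV,QTraj}. The inequalities below do not involve the total scattering rate, so they also hold in this limit.

\subsection{Survival probability of a heavy quarkonium}

The pair starts at $\tau_0$ in a normalized singlet $S$-wave state $\psi$. Then $\rho_s$ and $\rho_o$ commute with $O(d)$ at all times. We want the probability $P=\bra\varphi|\rho_s(\tau)|\varphi\ket$ of finding it in a normalized singlet $S$-wave state $\varphi$. The survival probability is the case $\varphi=\psi$.

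Let $K(\tau,t)$ be the propagator of $h_s-i\Gamma/2$, and define
\be
\Psi(t)=K(t,\tau_0)\psi,\quad \Phi(t)=K^\dagger(\tau,t)\varphi,\quad u(t)=\|\Psi(t)\|^2,\quad v=\|\Phi(\tau_0)\|^2 .
\ee
The norms evolve as
\be
\dot u=-\bra\Psi|\Gamma|\Psi\ket,\qquad \frac{d}{dt}\|\Phi\|^2=\bra\Phi|\Gamma|\Phi\ket .\label{eq:norms}
\ee
Integration of Eq.~(\ref{eq:s}) gives
\be
\rho_s=|\Psi\ket\bra\Psi|+R,\qquad R(\tau)=\frac1D\int_{\tau_0}^\tau dt\,K(\tau,t)\,\cS[\rho_o(t)]\,K^\dagger(\tau,t)\ge0 .\label{eq:R}
\ee
Accordingly, $P$ has a direct and a regenerated part,
\be
P=P_{\rm dir}+P_{\rm reg},\qquad P_{\rm dir}=|\bra\varphi|\Psi(\tau)\ket|^2,\qquad P_{\rm reg}=\bra\varphi|R(\tau)|\varphi\ket\ge0 .
\ee
The Cauchy--Schwarz inequality gives $P_{\rm dir}\le u(\tau)$ and $P_{\rm dir}\le v$. We treat $P_{\rm reg}$ first.

\subsubsection{The regenerated part for arbitrary potentials}

Since $S_q$ is odd in $\mathbf r$, only octet states of odd parity feed $\varphi$. Let $\lambda(t)/d$ be the largest eigenvalue of $\rho_o(t)$ on odd functions, and let $\bar\lambda(\tau)=\max_{t\le\tau}\lambda(t)$. Every odd multiplet of $O(d)$ has at least $d$ members, so
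\be
\lambda\le\Tr\rho_o^{\rm odd}\le1-u .\label{eq:crude}
\ee
The function $S_q\Phi$ is odd. Eqs.~(\ref{eq:R}) and (\ref{eq:norms}) therefore give
\be
P_{\rm reg}=\frac1D\int_{\tau_0}^\tau\!dt\int_q\bra S_q\Phi|\rho_o|S_q\Phi\ket
\le\frac1{dD}\int_{\tau_0}^\tau\!dt\,\lambda\,\bra\Phi|\Gamma|\Phi\ket
\le\frac{(1-v)\,\bar\lambda(\tau)}{dD}.\label{eq:step1}
\ee
The time integral cannot grow with $\tau$, because the operators that refill a singlet state are the same ones that empty it. Only the parity of $\varphi$ was used, so we also have
\be
R(\tau)\le\frac{\bar\lambda(\tau)}{dD}\quad\mbox{on even functions}.\label{eq:Rbound}
\ee

Eqs.~(\ref{eq:crude}) and (\ref{eq:step1}) already imply $P_{\rm reg}\le1/(dD)$. We can do better, because an octet multiplet is depleted while it is being filled. To show this we follow the largest eigenvalue in time, an idea used in quantum control~\cite{Sklarz}. Two preparations are needed.

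The first is an operator inequality. Let $\chi_m=f(r)Y_m(\Omega)$, $m=1,\dots,N$, be an orthonormal odd multiplet, so that $N\ge d$. Put $\Pi=N^{-1}\sum_m|\chi_m\ket\bra\chi_m|$ and $\gamma=\Tr(\Gamma\Pi)$. Take any unit vector $\eta$. We apply Minkowski's inequality to the radial integral, Bessel's inequality to the angular one, and then the Cauchy--Schwarz inequality:
\be
\Big[\int_q\sum_m|\bra\chi_m|S_q\eta\ket|^2\Big]^{1/2}
\le\int dr\,r^{d-1}|f(r)|\Big[\Gamma(r)\int d\Omega\,|\eta|^2\Big]^{1/2}\le\sqrt\gamma .
\ee
The square of the left side is $N\bra\eta|\cS[\Pi]|\eta\ket$. Hence $\cS[\Pi]$, which is supported on even functions, satisfies
\be
0\le\cS[\Pi]\le\gamma/d,\qquad \Tr\,\cS[\Pi]=\gamma .\label{eq:lemma}
\ee

The second is a comparison function. For $0<u\le1$ define
\be
F_0(u)=\frac{1-u}2+\frac D6\left(u^{1-3/D}-u\right),\qquad F(u)=\max_{u\le w\le1}F_0(w).\label{eq:F}
\ee
Using $2c=1-3/D$, one checks that
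\be
-uF_0'(u)=u+c\,[1-u-2F_0(u)],\qquad F_0(1)=0,\qquad F_0'(1)=-1 .\label{eq:Fode}
\ee
The function $F_0$ is concave. If $u_*$ is the position of its maximum, $F$ equals $F_0$ for $u\ge u_*$ and is constant for $u\le u_*$. Moreover, $(1-u)/2\le F(u)\le1-u$.

We now show that
\be
\lambda(t)\le F(u(t)).\label{eq:claim}
\ee
Fix $\epsilon>0$ and consider the increasing function $E(t)=F(u(t))+\epsilon t/\tau_0$. Initially $\lambda=0<E$. Suppose that the continuous function $\lambda$ reaches $E$ for the first time at $t_1$. Then $\bar\lambda(t_1)=\lambda(t_1)$.

Build $\Pi$ from an odd multiplet of eigenvectors of $\rho_o(t_1)$ with eigenvalue $\lambda/d$. Evolve $\Pi$ to earlier times with $h_o$, and put $y(t)=d\,\Tr[\Pi(t)\rho_o(t)]$. Before $t_1$ we have $y\le\lambda<E$, while $y(t_1)=E(t_1)$. The left derivatives at $t_1$ must therefore obey
\be
\dot y\ge\dot E>\frac{d}{dt}F(u).\label{eq:contra}
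\ee

On the other hand, $\dot y$ can be calculated from Eq.~(\ref{eq:o}). The commutator with $h_o$ cancels against the evolution of $\Pi$. The other terms at $t_1$ are as follows.
\begin{itemize}
\item The gain from $\Psi$ is $bu\equiv d\,\bra\Psi|\cS[\Pi]|\Psi\ket$. Eq.~(\ref{eq:lemma}) gives $b\le\gamma$. The inequality $d\,\Pi\le1$ gives $bu\le\bra\Psi|\Gamma|\Psi\ket=-\dot u$.
\item The gain from $R$ is $d\,\Tr(\cS[\Pi]R)\le\gamma\lambda/D$, by Eqs.~(\ref{eq:Rbound}) and (\ref{eq:lemma}).
\item The gain from even octets is $cd\,\Tr(\cS[\Pi]\rho_o)\le c\gamma\,\Tr\rho_o^{\rm even}\le c\gamma(1-u-\lambda)$.
\item The anticommutator contributes exactly $-(c+1/D)\gamma\lambda$.
\item The term $\cC$ is not positive. Indeed, $C_q$ preserves parity, so $\Tr(\Pi C_q\rho_oC_q)\le(\lambda/d)\Tr(\Pi C_q^2)=\frac12\Tr(\Pi\{C_q^2,\rho_o\})$.
\end{itemize}
We add these terms and use $\lambda\ge F(u)\ge(1-u)/2$ and $\gamma\ge b$:
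\be
\dot y\le bu+c\gamma(1-u-2\lambda)\le b\,\big\{u+c\,[1-u-2F(u)]\big\}.
\ee
For $u\ge u_*$ the curly bracket equals $-uF'(u)\ge0$, and $b\le-\dot u/u$ gives $\dot y\le dF/dt$. For $u<u_*$ the bracket is negative, since it increases with $u$ and vanishes at $u_*$, and so $\dot y\le0=dF/dt$. Both cases contradict Eq.~(\ref{eq:contra}). Letting $\epsilon\to0$ proves Eq.~(\ref{eq:claim}).

Since $F(u(t))$ never decreases, Eq.~(\ref{eq:step1}) becomes, with $u=u(\tau)$,
\be
\boxed{\;0\le P-P_{\rm dir}\le\frac{(1-v)\,F(u)}{d\,(N_c^2-1)}\le\frac{(1-u)(1-v)}{d\,(N_c^2-1)}\;}\label{eq:main}
\ee
Thus $P_{\rm dir}$ is the large-$N_c$ limit of $P$, uniformly in time. The octet Hamiltonian does not appear, so the complex-potential Schr\"odinger equation supplies its own error bound. For $N_c=3$ one has $u_*=(5/11)^{8/3}$ and $F\le\frac12+\frac{11}{10}u_*<0.635$. Therefore
\be
P_{\rm reg}<0.0265\quad(d=3),\qquad P_{\rm reg}<0.0397\quad(d=2).\label{eq:ceiling}
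\ee

Two examples in the dipole approximation show that little room is left for improvement.

(a) The factor $1/(dD)$ in the last member of Eq.~(\ref{eq:main}) is optimal. Let the medium consist of two thin layers, each with $\int\kappa\,dt=\epsilon$. Let $h_s$ and $h_o$ be oscillators that complete a quarter period and a full period, respectively, between the layers. Take for $\varphi=\psi$ a Gaussian much wider than the singlet ground state, so that a quarter period multiplies its $\bra r^2\ket$ by a factor $\delta\ll1$. To leading order in $\epsilon$, $1-u=1-v=\epsilon\bra r^2\ket(1+\delta)$. One scattering in each layer contributes
\be
\frac{\epsilon^2}{D}\sum_{ij}\bra r_ir_j\ket^2=\frac{\epsilon^2\bra r^2\ket^2}{dD}
\ee
to $P_{\rm reg}$. The bound is approached as $\epsilon\to0$ and then $\delta\to0$.

(b) The constant $0.0265$ cannot be lowered to $0.018$. Take $d=N_c=3$ and $h_s=h_o=0$, with $\varphi=\psi$ concentrated on a thin spherical shell, and let $X=\int\Gamma\,dt$ on the shell. An octet scatters at the rate $(c+1/D)\Gamma=7\Gamma/16$. All terms of the expansion in the number of scatterings are non-negative, and the term with two scatterings is
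\be
\frac1{24}\int_0^X\!dx\,(X-x)\,e^{-(X-x)-7x/16}=\frac{e^{-X}}{24}\Big(\frac{16}9\Big)^2\Big(e^{9X/16}-1-\frac{9X}{16}\Big).
\ee
At $X=8/3$ this equals $0.0181$.

Part of the argument survives when friction is included. Consider any $O(d)$-invariant Lindblad equation in which the gain term of Eq.~(\ref{eq:s}) is $D^{-1}\sum_jB_j\rho_oB_j^\dagger$, with operators $B_j$ of odd parity. The next-to-leading-order equation used in Ref.~\cite{Regen} is an example. Eq.~(\ref{eq:crude}) and the first inequality of Eq.~(\ref{eq:step1}) use only positivity, trace conservation and symmetry. With $K$ the singlet propagator without jumps, they give
\be
0\le P_{\rm reg}\le\frac1{dD}\int_{\tau_0}^\tau dt\,[1-u(t)]\sum_j\|B_j^\dagger\Phi(t)\|^2 .\label{eq:friction}
\ee
This still needs only singlet wave functions, but it no longer yields a universal number.

\subsubsection{The direct part for an arbitrary binding potential}

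From now on $\varphi=\psi$ is an eigenstate of $h_s$ at all times. This is the case when screening is neglected, as in Ref.~\cite{WuMa}. We shift the energy so that $h_s\psi=0$. Averages in $\psi$ are written $\bra\cdots\ket$. Define the integrated width $X$, and choose a constant $k>1$, such that
\be
X=\int_{\tau_0}^\tau dt\,\bra\Gamma\ket,\qquad \bra\Gamma^2\ket\le k\,\bra\Gamma\ket^2\quad\mbox{at all times}.
\ee
In the dipole approximation $X=\bra r^2\ket\bra p^2\ket/d$ and $k=\bra r^4\ket/\bra r^2\ket^2$. This gives $k=5/2$ for the Coulomb ground state and $k=1+2/d$ for a Gaussian.

Write $\Psi=a\psi+\chi$ with $\chi\perp\psi$, so that $P_{\rm dir}=|a|^2$ and $\dot a=-\frac12\bra\psi|\Gamma|\Psi\ket$. Since $\Gamma\ge0$, the Cauchy--Schwarz inequality gives $|\dot a|^2\le\frac14\bra\Gamma\ket(-\dot u)$. A second application, to the time integral, gives
\be
(1-|a|)^2\le\frac X4(1-u)\le\frac X4(1-|a|^2),\qquad\mbox{that is,}\qquad |a|\ge\frac{4-X}{4+X}.\label{eq:low}
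\ee

For the upper bound we use $x=\frac12\int_{\tau_0}^t\bra\Gamma\ket dt'$ as the time variable, and a prime for $d/dx$. Intervals without a medium change neither $|a|$ nor $\|\chi\|$ and can be skipped. Put $W=\Gamma/\bra\Gamma\ket$, $s^2=k-1$ and $\xi=-\bra\psi|W|\chi\ket$. Then
\be
a'=-a+\xi,\qquad \tfrac12(\|\chi\|^2)'={\rm Re}(a^*\xi)-\bra\chi|W|\chi\ket ,\label{eq:achi}
\ee
where $h_s$ has dropped out. The Cauchy--Schwarz inequality gives two constraints,
\be
|\xi|^2\le\bra\chi|W|\chi\ket,\qquad |\xi|^2=|\bra(W-1)\psi|\chi\ket|^2\le s^2\|\chi\|^2 .\label{eq:xi}
\ee
Introduce the functions
\be
A(x)=\frac{s^2+e^{-kx}}k,\qquad B(x)=\frac{1-e^{-kx}}k,\qquad B'=-A'=A-s^2B ,\label{eq:AB}
\ee
and their mirror images $\tilde A=A(X/2-x)$ and $\tilde B=B(X/2-x)$. For $0<x\le X/2$ consider
\be
\mathcal L=w_1|a|^2+w_2\|\chi\|^2,\qquad w_1=\tilde A/A,\qquad w_2=\tilde B/B .
\ee
Since $w_2\ge0$ and $w_2'\le0$, Eqs.~(\ref{eq:achi}) and (\ref{eq:xi}) imply
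\be
\mathcal L'\le-(2w_1-w_1')|a|^2+2(w_1+w_2)|a||\xi|-\Big(2w_2-\frac{w_2'}{s^2}\Big)|\xi|^2 .
\ee
With $Z=\tilde AB+A\tilde B\ge0$, Eq.~(\ref{eq:AB}) gives
\be
2w_1-w_1'=\frac{s^2Z}{A^2},\qquad w_1+w_2=\frac Z{AB},\qquad 2w_2-\frac{w_2'}{s^2}=\frac Z{s^2B^2}.
\ee
The bound on $\mathcal L'$ is therefore a complete square,
\be
\mathcal L'\le-Z\left(\frac{s|a|}A-\frac{|\xi|}{sB}\right)^2\le0 .
\ee
Eqs.~(\ref{eq:achi}) and (\ref{eq:xi}) also give $\|\chi\|\le sx$. Hence $w_2\|\chi\|^2\to0$ and $\mathcal L\to A(X/2)$ as $x\to0$. At $x=X/2$ one has $\mathcal L=|a|^2/A(X/2)$. It follows that
\be
|a|\le A(X/2)=1-\frac{1-e^{-kX/2}}k\equiv U .\label{eq:up}
\ee

Finally, Eq.~(\ref{eq:main}) with $u,v\ge P_{\rm dir}$ gives $P\le P_{\rm dir}+(1-P_{\rm dir})^2/(dD)$, and the right side increases with $P_{\rm dir}$. We obtain
\be
\boxed{\;\left(\frac{4-X}{4+X}\right)^2\le P\le U^2+\frac{(1-U^2)^2}{d\,(N_c^2-1)}\;}\label{eq:two}
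\ee
where the lower bound applies for $X\le4$.

No adiabatic approximation has been made, and the level spacing of $h_s$ does not enter. The lower bound equals $\exp(-X-X^3/48-\cdots)$. For $X\le1$, the usual rate formula $e^{-X}$ can thus exceed the true survival probability by at most a factor $1.022$, whatever the potential.

Eq.~(\ref{eq:up}) is the best possible bound in terms of $X$ and $k$. It is approached for $h_s=0$ by a state with weight $1/k$ on a thin shell and the rest near $r=0$. For $h_s=0$ it is Bennett's inequality~\cite{Bennett}; the derivation above extends it to any $h_s$, which need not commute with $\Gamma$.

As an example, a Coulomb ground state at $N_c=3$ has, in the dipole approximation, $0.604\le P\le0.668$ for $X=1/2$ and $0.36\le P\le0.521$ for $X=1$.

\subsubsection{The direct part for harmonic binding}

The Gaussian state of Ref.~\cite{WuMa} is the ground state of $h_s=p^2/M+M\omega^2r^2/4-d\omega/2$, with $\bra r^2\ket=d/(M\omega)$. In the dipole approximation it remains Gaussian, as is well known~\cite{Matsui89,Blaschke}. We parametrize it as
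\be
\Psi=\Big(\frac{M\omega}{2\pi}\Big)^{d/4}(\alpha-\beta)^{-d/2}\exp\left(-\frac{\alpha+\beta}{\alpha-\beta}\,\frac{M\omega r^2}4\right).
\ee
Substitution into $\dot\Psi=(-ih_s-\Gamma/2)\Psi$ and a Gaussian integration give
\be
\dot\alpha=g(\alpha-\beta),\qquad \dot\beta=g(\alpha-\beta)-2i\omega\beta,\qquad P_{\rm dir}=|\alpha|^{-d},\label{eq:ab}
\ee
with $g=\bra\Gamma\ket/d$, $\alpha(\tau_0)=1$ and $\beta(\tau_0)=0$.

These equations can be bounded for any $g(t)\ge0$. First,
\be
\frac d{dt}\left(|\alpha|^2+|\beta|^2\right)=2g\left(|\alpha|^2-|\beta|^2\right)\le2g\left(|\alpha|^2+|\beta|^2\right),
\ee
so that $|\alpha|\le e^{X/d}$. Second, if $\vartheta$ is the relative phase of $\alpha$ and $\beta$,
\be
\frac{d|\alpha|}{dt}=g\left(|\alpha|-|\beta|\cos\vartheta\right),\qquad
\frac d{dt}\left(|\alpha|-|\beta|\right)=g\left(|\alpha|+|\beta|\right)(1-\cos\vartheta)\ge0 .
\ee
The difference cannot decrease where $\beta=0$ either, because there $|\dot\beta|=g|\alpha|=d|\alpha|/dt$. Hence $|\alpha|-|\beta|\ge1$, which gives $d|\alpha|/dt\ge g$ and $|\alpha|\ge1+X/d$. Combining this with Eq.~(\ref{eq:main}), we find
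\be
\boxed{\;e^{-X}\le P_{\rm dir}\le P_f\equiv\Big(1+\frac Xd\Big)^{-d},\qquad e^{-X}\le P\le P_f+\frac{(1-P_f)^2}{d\,(N_c^2-1)}\;}\label{eq:twoHO}
\ee

Both bounds on $P_{\rm dir}$ are sharp. For $\omega\to0$ at fixed $\bra r^2\ket$ one has $\alpha-\beta=1$ and $P_{\rm dir}=P_f$. For $\omega\to\infty$ the rapid phase sends $\beta$ to zero and $P_{\rm dir}\to e^{-X}$. At $d=2$, $P_f$ is the frozen result (\ref{eq:WM}). Harmonic binding therefore never increases the direct survival probability. It keeps rebuilding the large dipoles that the medium absorbs most easily.

For the Bjorken law (\ref{eq:Bj}), Eq.~(\ref{eq:ab}) can be solved exactly. Here $g=\nu/\tau$ with $\nu=\hat q_0\tau_0\bra r^2\ket/d^2$. Eliminating $\beta$ and setting $z=-2i\omega\tau$ and $z_0=-2i\omega\tau_0$, we get Kummer's equation
\be
z\alpha_{zz}+(1-z)\alpha_z+\nu\alpha=0,\qquad \alpha(z_0)=1,\qquad (z\partial_z-\nu)\alpha\big|_{z_0}=0 .
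\ee
Let $\mathsf M_a(z)=M(a,1,z)$ and $\mathsf U_a(z)=U(a,1,z)$ be the confluent hypergeometric functions, and let $\Gamma_E$ be Euler's gamma function. They satisfy~\cite{DLMF}
\be
(z\partial_z+a)\mathsf M_a=a\mathsf M_{a+1},\quad (z\partial_z+a)\mathsf U_a=a^2\mathsf U_{a+1},\quad
\mathsf U_a\partial_z\mathsf M_a-\mathsf M_a\partial_z\mathsf U_a=\frac{e^z}{z\,\Gamma_E(a)} .
\ee
With $a=-\nu$, the first two identities select the solution that obeys the derivative condition, and the third normalizes it:
\be
P_{\rm dir}=\Big|\Gamma_E(1-\nu)\big[\mathsf M_{1-\nu}(z_0)\,\mathsf U_{-\nu}(z)+\nu\,\mathsf U_{1-\nu}(z_0)\,\mathsf M_{-\nu}(z)\big]\Big|^{-d}.\label{eq:closed}
\ee
A phase $e^{-z_0}$ has been dropped, and positive integer $\nu$ is understood as a limit. This formula replaces the product ansatz of Ref.~\cite{WuMa}. It holds both before and after the formation time and has no adjustable interval. By Eq.~(\ref{eq:main}), it differs from the finite-$N_c$ result by at most $(1-P_{\rm dir})^2/(dD)$.

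\section{$J/\Psi$ suppression at RHIC}\label{sec:RHIC}

We now ask how much the estimate of $\hat q_0$ in Ref.~\cite{WuMa} can change when binding and color are treated exactly. To isolate these two effects we keep the physical inputs of that paper.

\subsection{The nuclear modification factor}

The $J/\Psi$ is a Gaussian dipole with $d=2$ and $\bra r^2\ket=\frac23(0.5~\mbox{fm})^2=4.28~\mbox{GeV}^{-2}$. The transport coefficient is $\hat q=(8\zeta(3)/\pi)\alpha_s^2N_c^2T^3$ with $\alpha_s=0.5$. Scattering stops at $T_c=0.19$~GeV, where $\hat q_c=0.2394~\mbox{GeV}^2$/fm. A pair that stays in the plasma until then accumulates
\be
X=\frac12\bra r^2\ket\,\hat q_0\tau_0\ln\frac{\hat q_0}{\hat q_c}\simeq0.512\,\frac{\tau_0}{\mbox{fm}}\,\frac{\hat q_0}{\hat q_c}\ln\frac{\hat q_0}{\hat q_c}.\label{eq:Xq}
\ee

If escape through the side of the fireball is neglected, $R_{AA}=P_0P$, where $P_0$ accounts for cold nuclear effects. At $N_c=3$, Eq.~(\ref{eq:twoHO}) gives
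\be
e^{-X}\le\frac{R_{AA}}{P_0}\le P_f+\frac{(1-P_f)^2}{16},\qquad P_f=\Big(1+\frac X2\Big)^{-2}.\label{eq:RAA}
\ee
Neither the value of $\omega$, nor its time dilation, nor the octet potential is needed. Early escape can only reduce $X$, so the first inequality holds for any nuclear geometry.

\subsection{Discussion of the bounds}

Ref.~\cite{WuMa} fits the PHENIX data~\cite{PHENIX} for the most central Au~+~Au collisions by $R_{AA}=0.286$. The first inequality in Eq.~(\ref{eq:RAA}) then requires $X\ge\ln(P_0/0.286)$. The right side of Eq.~(\ref{eq:RAA}) decreases with $X$. It equals $0.2852<0.286$ at $X=2$, and $0.7144<0.286/0.4$ at $X=0.375$. These values of $X$ are thus upper limits for $P_0=1$ and $P_0=0.4$, respectively. Eq.~(\ref{eq:Xq}) converts the limits into the intervals of Table~\ref{tab}.

\begin{table}[h]
\caption{Intervals allowed by Eq.~(\ref{eq:RAA}), rounded outward. The last column lists the fits of Ref.~\cite{WuMa}. Both columns for $\hat q_0$ are in GeV$^2$/fm.}\label{tab}
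\begin{tabular}{ccccc}
\hline\hline
~~$P_0$~~&~~$\tau_0$ [fm]~~&~~~~~~~~$X$~~~~~~~~&~~~~~~~$\hat q_0$~~~~~~~&~~$\hat q_0$ of Ref.~\cite{WuMa}~~\\\hline
1.0&0.5&1.25--2.00&0.89--1.18&0.93--0.95\\
1.0&1.5&1.25--2.00&0.51--0.64&0.53\\
0.4&0.5&0.335--0.375&0.46--0.49&0.48\\
0.4&1.5&0.335--0.375&0.32--0.34&0.33\\\hline\hline
\end{tabular}
\end{table}

The earlier fits lie inside the intervals. Ref.~\cite{WuMa} noted that they fall far below the values, above $5~\mbox{GeV}^2$/fm, inferred from high-$p_T$ hadrons in Ref.~\cite{Eskola}. Table~\ref{tab} shows that neither the large-$N_c$ limit nor the product ansatz is responsible for this gap.

The intervals are statements within the model. They omit experimental errors, feed-down and the recombination of uncorrelated quarks, and their upper ends neglect escape. They are not meant to compete with a global determination of $\hat q$.

\section{Conclusion}\label{sec:con}

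We have bounded the survival probability of a heavy quarkonium under multiple scattering, keeping both the binding force and the color dynamics to all orders. In three dimensions at $N_c=3$, the largest probability that regeneration can give to an $S$-wave state lies between $0.018$ and $0.0265$. For the recoilless equation, the smallness seen in particular simulations is therefore general. For an unscreened potential, Eq.~(\ref{eq:two}) encloses the full probability using two moments of the width. For harmonic binding, Eq.~(\ref{eq:twoHO}) is stronger, and Eq.~(\ref{eq:closed}) gives the large-$N_c$ result for Bjorken expansion exactly.

These results have three limits. First, the bound on regeneration is absolute rather than relative. Regeneration can still dominate a state whose direct yield is tiny, and the bound is weak for ratios normalized to a small initial overlap. Second, Eq.~(\ref{eq:two}) is useful mainly at moderate $X$, because its upper side does not vanish as $X\to\infty$. Third, with friction we have only Eq.~(\ref{eq:friction}). Whether detailed balance leads to a universal bound for the recent equations valid at lower temperatures~\cite{ULE,BeyondET} remains open.

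\end{document}
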